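\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[top=3cm, bottom=2.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{uremark}{Remark}

\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}

\begin{document}

\title[Equidistribution for unbounded functions]{A short proof of
equidistribution for unbounded functions on spaces of lattices over number
fields}
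\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Alam and Ghosh says that on every orbit of the block unipotent
group in the space of lattices over a number field, almost every point is
generic for a weighted diagonal flow with respect to a class of unbounded
functions. We give a short proof which uses only Mahler's criterion,
qualitative mixing and the strong law for martingales. It avoids Shi's
pointwise equidistribution theorem, measure classification, rates of mixing,
and all prior counting results. The Schmidt type theorem and the spiraling
theorem for number fields follow as corollaries.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of an equidistribution theorem which governs the
number and the directions of solutions to Diophantine inequalities. The model
inequality comes from Dirichlet's theorem.

\begin{theorem}
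There is a constant $c_m$ such that, whatever $\bm{x} \in \R^m$ is, the
inequality $\|q\bm{x} - \bm{p}\|_2 < c_m q^{-1/m}$ has infinitely many
solutions with $\bm{p} \in \Z^m$ and $q \in \Z_{>0}$.
\end{theorem}

For almost every $\bm{x}$ much more is known. Schmidt~\cite{Sch60} counted the
solutions of such inequalities, and Athreya, Ghosh and Tseng~\cite{AGT15}
showed that they `spiral': the directions of $q\bm{x} - \bm{p}$ equidistribute
on the sphere. Both statements concern the averages of an unbounded function
along a diagonal orbit in the space of lattices. Kleinbock, Shi and
Weiss~\cite{KSW17} proved that such averages converge, for arbitrary weights,
at almost every point of the unipotent orbit of $\Z^d$. They expected the same
for the orbit of any lattice. This statement, over any number field, is the
main theorem of Alam and Ghosh~\cite{AG20}.

In both \cite{KSW17} and \cite{AG20}, the cusp is controlled by an asymptotic
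count of lattice points, and compactly supported functions are handled by a
separate and substantial theorem. Here a single elementary upper bound does
both jobs.

\section{Main results}

Let $K$ be a number field of degree $k$, with ring of integers $\cO$ and set of
Archimedean places $S$. Write $k_v = [K_v : \R]$ and $K_S = \prod_{v \in S}
K_v$, and use the ordinary absolute value on each $K_v$. Fix $m, n \geq 1$ and
put $d = m+n$. We give $K_S^d$ its standard Euclidean structure, rescaled so
that $\cO^d$ has covolume one, and write $|E|$ for the volume of a set $E$. Let
\[
    G = \mathrm{SL}_d(K_S), \qquad X = G/\mathrm{SL}_d(\cO),
\]
and let $\mu$ be the invariant probability measure on $X$. Points of $X$ are
viewed as lattices $g\cO^d \subseteq K_S^d$.

Fix positive weights $a_{i,v}$ and $b_{j,v}$ ($i \leq m$, $j \leq n$, $v \in
S$) with
\begin{equation}\label{eqweights}
    \sum_{v \in S} k_v \sum_{i=1}^m a_{i,v}
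    = \sum_{v \in S} k_v \sum_{j=1}^n b_{j,v} = 1,
\end{equation}
and let $\gamma$ be the smallest of them. For $t \in \R$ and $\vartheta \in M
:= \mathrm{M}_{m \times n}(K_S)$ put
\[
    g_t = \bigl(\diag(e^{a_{1,v}t}, \ldots, e^{a_{m,v}t},
    e^{-b_{1,v}t}, \ldots, e^{-b_{n,v}t})\bigr)_{v \in S}, \qquad
    u(\vartheta) = \begin{pmatrix} 1_m & \vartheta \\ 0 & 1_n \end{pmatrix}.
\]
Write $\cU = u(M)$ and $\Delta_\vartheta = u(\vartheta)\Delta$ for $\Delta \in
X$. As in \cite{AG20}, $\{g_t\}$ is taken to be a subgroup of $G$, so that it
acts on $X$. This means that $\sum_i a_{i,v} = \sum_j b_{j,v}$ for each $v$.
The counting statements make sense without this condition, and we remove it
from them in \S\ref{ssecremark}.

A real subspace $W \subseteq K_S^d$ is \emph{$\Lambda$-rational} if it is
spanned by $W \cap \Lambda$. In that case $\cov_\Lambda(W)$ denotes the
covolume of $W \cap \Lambda$ in $W$, with $\cov_\Lambda(0) = 1$. Set
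\[
    \alpha(\Lambda) := \max\{\cov_\Lambda(W)^{-1} : W \text{ is
    $\Lambda$-rational}\}.
\]
Let $C_\alpha(X)$ be the space of real functions $\varphi$ on $X$ which are
continuous at $\mu$-almost every point and for which $\varphi/\alpha$ is
bounded. A lattice $\Lambda$ is \emph{generic} for a class of functions if
every $\varphi$ in the class satisfies
\[
    \lim_{T \to \infty} \frac1T \int_0^T \varphi(g_t\Lambda) \dd t
    = \int_X \varphi \dd\mu.
\]
We take all functions and sets to be Borel. This loses nothing, since an almost
everywhere continuous function can be squeezed between its two semicontinuous
envelopes. Constants implied by $\ll$ and $\asymp$ never depend on the lattice,
the subspace or the time.

\subsection{Moments of $\alpha$ along orbits}

The upper bound mentioned in the introduction is the following.

\begin{theorem}\label{thmmoment}
Let $1 < p < 1+\gamma$. There is a constant $C_0$ such that for every $\Delta
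\in X$ and Lebesgue almost every $\vartheta \in M$,
\[
    \limsup_{T \to \infty} \frac1T \int_0^T \alpha(g_t\Delta_\vartheta)^p \dd t
    \leq C_0.
\]
\end{theorem}

Two features of this bound matter. Because $C_0$ does not depend on $\Delta$,
mixing is enough to give equidistribution. Because $p > 1$, equidistribution
extends to $C_\alpha(X)$.

The proof uses the integral inequalities of Eskin, Margulis and
Mozes~\cite{EMM98}, with a height defined as a maximum in the manner of Benoist
and Quint~\cite{BQ12}. Using a moment of order above one to integrate Siegel
transforms is also an idea of \cite{EMM98}; see \cite{Kim24} for exponents just
above one. For $K = \Q$, inequalities for the present flow appear in
\cite{KKLM17} (equal weights) and \cite{AgG24} (all weights), where the
exponent in rank $m$ is one. Shi~\cite{Shi20} works with a small exponent. We
get past exponent one by noting that the relevant minors are affine in each
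variable, and then interpolating with a trivial bound. We pass to a random walk
as in Simmons and Weiss~\cite{SW19} and Prohaska, Sert and Shi~\cite{PSS23},
and use martingales as Breiman did~\cite{Bre60}.

\subsection{Equidistribution and spiraling}

Our goal is the following result.

\begin{theorem}[{\cite[Theorem 2.3]{AG20}}]\label{thmmain}
For every $\Delta \in X$ and almost every $\vartheta \in M$, the lattice
$\Delta_\vartheta$ is generic for $C_\alpha(X)$.
\end{theorem}

To state its Diophantine consequences, put $\|\bm{x}\|_{\bm a} = \max_{i,v}
|x_{i,v}|^{1/a_{i,v}}$ for $\bm{x} \in K_S^m$. For $\bm{x} \neq 0$, let
$\pi_{\bm a}(\bm{x})$ be the point where the curve $t \mapsto
(e^{a_{i,v}t}x_{i,v})_{i,v}$ crosses the sphere $\mathbb{S}^{km-1} =
\{\sum_{i,v} |x_{i,v}|^2 = 1\}$. Define $\|\cdot\|_{\bm b}$ and $\pi_{\bm b}$
on $K_S^n$ in the same way. For $c, T > 0$, $A \subseteq \mathbb{S}^{km-1}$ and
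$B \subseteq \mathbb{S}^{kn-1}$, let
\begin{align*}
    E_{T,c} &= \{(\bm{x}, \bm{y}) \in K_S^m \times K_S^n :
    \|\bm{x}\|_{\bm a}\|\bm{y}\|_{\bm b} < c,\
    1 \leq \|\bm{y}\|_{\bm b} < e^T\}, \\
    E_{T,c}(A,B) &= \{(\bm{x}, \bm{y}) \in E_{T,c} : \bm{x} \neq 0,\
    \pi_{\bm a}(\bm{x}) \in A,\ \pi_{\bm b}(\bm{y}) \in B\}.
\end{align*}
Points of $\Delta_\vartheta \cap E_{T,c}$ correspond to the solutions $(\bm{p},
\bm{q}) \in \Delta$ of $\|\vartheta\bm{q} + \bm{p}\|_{\bm a} <
c/\|\bm{q}\|_{\bm b}$ with $1 \leq \|\bm{q}\|_{\bm b} < e^T$. (To change the
sign of $\bm{p}$, replace $\vartheta$ and $A$ by $-\vartheta$ and $-A$.)

\begin{theorem}[{\cite[Theorems 2.1, 2.2 and 2.4]{AG20}}]\label{thmcount}
Let $E_T$ stand for either $E_{T,c}$ or $E_{T,c}(A,B)$, where $A$ and $B$ have
positive measure and null boundary. Then for every $\Delta \in X$ and almost
every $\vartheta \in M$,
\[
    \#(\Delta_\vartheta \cap E_T) \sim |E_T| \quad \text{as } T \to \infty.
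\]
The same holds with $\mu$-almost every $\Lambda \in X$ in place of
$\Delta_\vartheta$.
\end{theorem}

We briefly compare the proofs. Alam and Ghosh first count points in $E_{T,c}$
for $\mu$-almost every lattice by Birkhoff's theorem, and move this count to
$\cU$-orbits by a perturbation argument. They extend it through several
auxiliary regions to balls. Finally they invoke Shi's theorem~\cite{Shi20} on
genericity for $C_c(X)$. That theorem itself needs a height function and large
deviation estimates, as well as Ratner's theorems. Its other proofs known to us
use effective double equidistribution~\cite{KSW17, Shi15} or the classification
of stationary measures~\cite{PSS23}.

Here the required case of Shi's theorem is deduced from the moment bound in
about a page (Proposition~\ref{propcc}). That deduction uses Margulis'
thickening argument~\cite{Mar04}, phrased through equicontinuity as by
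Coud\`ene~\cite{Cou09}. It also uses the idea of Kleinbock and
Margulis~\cite{KM12} of bringing in the flow with equal weights.

\begin{uremark}
For unequal weights, the perturbation argument in the arXiv version of
\cite{AG20} appears to need further justification. Inequality (4.1a) there
requires a matrix near the identity to change $\|\bm{x}\|_{\bm a}$ by a factor
near one. If $K = \Q$, $m = 2$ and $a_1 > a_2$, however, the ratio
$\|(\varepsilon\delta, \delta)\|_{\bm a}/\|(0, \delta)\|_{\bm a}$ is unbounded
as $\delta \to 0$, for every $\varepsilon > 0$. The proof below makes no such
comparison.
\end{uremark}

The proofs of Theorems~\ref{thmmoment} and~\ref{thmmain} quote three classical
facts.
\begin{enumerate}
\item[(F1)] \emph{Mahler's criterion} (see \cite{KST17}). A subset of $X$ on
which $\alpha$ is bounded is relatively compact.
\item[(F2)] \emph{Mixing}~\cite{HM79}. If $\varphi, \psi \in L^2(X, \mu)$, then
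$\int \varphi(g\Lambda)\psi(\Lambda) \dd\mu \to \int \varphi \dd\mu \int \psi
\dd\mu$ as $g \to \infty$ in $G$.
\item[(F3)] \emph{The strong law}~\cite[Theorem 2.18]{HH80}. If a sequence of
martingale differences $D_j$ is bounded in $L^q$ for some $q > 1$, then
$\frac1N \sum_{j<N} D_j \to 0$ almost surely.
\end{enumerate}

\section{Proof of Theorem~\ref{thmmoment}}\label{secmoment}

Fix $s$ with $p < s < 1+\gamma$. Let $Q \subseteq M$ be the set of matrices
whose entries have absolute value at most one at every place. We normalize
Lebesgue measure on $M$ so that $Q$ has measure one.

Let $J(g, W)$ be the factor by which a linear map $g$ multiplies volume on a
real subspace $W$, so that $\cov_{g\Lambda}(gW) = J(g,W)\cov_\Lambda(W)$.
Uniformly in $W$, we have $J(g,W) \asymp 1$ on compact subsets of $G$ and
$J(g,W) \to 1$ as $g \to 1$. In particular $\alpha$ is continuous, and
$\alpha(g\Lambda) \asymp \alpha(\Lambda)$ for $g$ in a compact set.

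We say that $W$ has \emph{rank $r$} if $W = \prod_v W_v$, where each $W_v
\subseteq K_v^d$ is a $K_v$-subspace of dimension $r$.

\begin{lemma}\label{lemlinear}
Uniformly over subspaces $W$ of rank $r$, with $0 < r < d$,
\[
    \lim_{t \to \infty} \int_Q J(g_tu(\xi), W)^{-s} \dd\xi = 0.
\]
\end{lemma}

\begin{proof}
Choose $\sigma < 1$ with $s < (1+\gamma)\sigma$. For $c_0, c_1 \in K_v$ not
both zero,
\[
    \int_{x \in K_v,\, |x| \leq 1} |c_1x + c_0|^{-\sigma k_v} \dd x
    \ll \max(|c_0|, |c_1|)^{-\sigma k_v}.
\]
This is clear if $|c_0| \geq 2|c_1|$, and otherwise it follows from the
integrability of $|x|^{-\sigma k_v}$ on $|x| \leq 3$. Now let $P \neq 0$ be a
polynomial in $mn$ variables over $K_v$, of degree at most one in each, and let
$\|P\|$ be the largest absolute value of its coefficients. Integrate one
variable at a time, keeping whichever of $c_0, c_1$ contains the largest
coefficient. This gives, over the unit polydisc,
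\begin{equation}\label{eqaffine}
    \int |P|^{-\sigma k_v} \ll \|P\|^{-\sigma k_v}.
\end{equation}

Let $w_v$ be a $d \times r$ matrix with column space $W_v$ and $w_v^*w_v =
1_r$. For a set $I$ of $r$ rows, let $P_{v,I}(\xi_v)$ be the corresponding
minor of $u(\xi_v)w_v$. Each entry of $\xi_v$ occurs in just one row of this
matrix, so \eqref{eqaffine} applies to the nonzero $P_{v,I}$. Let
$e^{\chi_v(I)t}$ be the product of the diagonal entries of $g_t$ at $v$ indexed
by $I$. By the Cauchy--Binet formula,
\begin{equation}\label{eqbinet}
    J(g_tu(\xi), W) = \prod_{v \in S} \Bigl(\sum_I e^{2\chi_v(I)t}
    |P_{v,I}(\xi_v)|^2\Bigr)^{k_v/2}.
\end{equation}

Call $I$ \emph{expanding} if it contains, or is contained in, $\{1, \ldots,
m\}$. The kernels of the maps $(x,y) \mapsto x + \xi_vy$, for $\xi_v \in
\mathrm{M}_{m \times n}(K_v)$, are dense in the Grassmannian of $n$-planes in
$K_v^d$. So one of them meets $W_v$ in the generic dimension $\max(0, r-m)$.
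For this $\xi_v$ the first $m$ rows of $u(\xi_v)w_v$ have rank $\min(r,m)$.
Completing a maximal independent set of these rows to $r$ independent rows, we
find an expanding $I$ with $P_{v,I} \neq 0$. Since $w_v$ ranges over a compact
set, we can in fact choose an expanding $I_v$ with $\|P_{v,I_v}\| \gg 1$.

The number $\sum_v k_v\chi_v(I_v)$ is at least $\gamma$. Indeed, for $r \leq m$
it is a nonempty sum of terms $k_va_{i,v}$, and for $r > m$ it is, by
\eqref{eqweights}, a nonempty sum of terms $k_vb_{j,v}$. Keeping only the terms
$I_v$ in \eqref{eqbinet} and applying \eqref{eqaffine}, we get for $t \geq 0$
\[
    \int_Q J(g_tu(\xi), W)^{-\sigma} \dd\xi \ll e^{-\gamma\sigma t}.
\]
Also $\sum_v k_v \min_I \chi_v(I) \geq -1$, so $J(g_tu(\xi), W) \geq
e^{-t}J(u(\xi), W) \gg e^{-t}$ on $Q$. The integral in the lemma is therefore
$\ll e^{(s-\sigma)t - \gamma\sigma t}$, which tends to zero.
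\end{proof}

We will twice use the standard inequality for $\Lambda$-rational subspaces
\cite[Lemma 5.6]{EMM98}:
\begin{equation}\label{eqsubmod}
    \cov_\Lambda(W \cap W')\cov_\Lambda(W + W')
    \leq \cov_\Lambda(W)\cov_\Lambda(W').
\end{equation}
(Projecting orthogonally along $W \cap W'$ reduces it to the case $W \cap W' =
0$, which is Hadamard's inequality.)

\begin{lemma}\label{lemheight}
There are $\tau > 0$ and a continuous function $h \asymp \alpha$ on $X$ such
that
\[
    \int_Q h(g_\tau u(\xi)\Lambda)^s \dd\xi \leq \tfrac12 h(\Lambda)^s + 1
    \quad \text{for all } \Lambda \in X.
\]
\end{lemma}

\begin{proof}
Choose $\tau$ so that the integrals in Lemma~\ref{lemlinear} are at most
$1/(2d)$ at $t = \tau$. Choose $\omega \geq 1$ with $\omega^{-1} \leq J(g,W)
\leq \omega$ for all $g \in g_\tau u(Q)$ and all $W$, and fix $0 < \kappa <
\omega^{-2}$.

Let $\cW(\Lambda)$ be the set of $\Lambda$-rational subspaces which are stable
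under $\cO$. It is closed under sums and intersections, and $\cW(g\Lambda) =
g\cW(\Lambda)$ for $g \in G$. Each $W \in \cW(\Lambda)$ has a rank $r$, because
$W \cap \Q\Lambda \cong K^r$ is a vector space over $K$ and $W = (W \cap
\Q\Lambda) \otimes_\Q \R \cong K_S^r$. Put
\[
    H(W) = \frac{\kappa^{r(d-r)}}{\cov_\Lambda(W)}, \qquad
    h(\Lambda) = \max_{W \in \cW(\Lambda)} H(W).
\]
The maximum exists since only finitely many rational subspaces have covolume
below a given bound. Like $\alpha$, the function $h$ is continuous.

For $g \in g_\tau u(Q)$ we have $h(g\Lambda) = \max_W H(W)/J(g,W)$, and this
maximum can only be attained at subspaces with $H(W) \geq
\omega^{-2}h(\Lambda)$. There is at most one such subspace of each rank.
Indeed, if $W \neq W'$ were two of rank $r$, then $W \cap W'$ and $W + W'$
would have ranks $r-i$ and $r+i$ with $i \geq 1$, and \eqref{eqsubmod} would
give
\[
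    \omega^{-4}h(\Lambda)^2 \leq H(W)H(W')
    \leq \kappa^{2i^2}H(W \cap W')H(W + W') \leq \kappa^2h(\Lambda)^2,
\]
contrary to the choice of $\kappa$. In ranks $0$ and $d$ we have $H = J = 1$.
Hence $h(g\Lambda)^s \leq 1 + h(\Lambda)^s \sum_W J(g,W)^{-s}$, where the sum
is over at most $d-1$ subspaces of intermediate rank, not depending on $g$.
Integration gives the stated inequality.

Clearly $h \leq \alpha$. For the converse, put $\beta(W) =
\alpha(\Lambda)\cov_\Lambda(W)$ for rational $W$. As $\beta \geq 1$,
\eqref{eqsubmod} gives $\beta(W + W') \leq \beta(W)\beta(W')$. Take $W$ with
$\beta(W) = 1$, and fix a $\Z$-basis $\eta_1, \ldots, \eta_k$ of $\cO$.
Multiplication by $\eta_i$ is a fixed invertible linear map sending $\Lambda$
into itself, so $\eta_iW$ is rational and $\beta(\eta_iW) \ll 1$. Thus $W' =
\sum_i \eta_iW$ lies in $\cW(\Lambda)$ and has $\beta(W') \ll 1$. It follows
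that $h(\Lambda) \geq H(W') \gg \alpha(\Lambda)$.
\end{proof}

We now choose $\vartheta$ at random. Let $R : M \to M$ be the linear
contraction defined by $g_{-\tau}u(\xi)g_\tau = u(R\xi)$. Let $\xi_0, \xi_1,
\ldots$ be independent and uniformly distributed in $Q$, and let $\cF_j$ be the
$\sigma$-algebra generated by $\xi_0, \ldots, \xi_{j-1}$. Given $\Delta \in X$,
define
\[
    \theta_j = \sum_{i \geq 0} R^i\xi_{j+i}, \qquad \theta = \theta_0, \qquad
    \Lambda_0 = \Delta, \qquad \Lambda_{j+1} = g_\tau u(\xi_j)\Lambda_j.
\]
Since $\theta_j = \xi_j + R\theta_{j+1}$, induction gives
\begin{equation}\label{eqwalk}
    g_{j\tau}\Delta_\theta = u(\theta_j)\Lambda_j.
\end{equation}
Here $\Lambda_j$ is $\cF_j$-measurable, while $\theta_j$ is independent of
$\cF_j$. All the $\theta_j$ have the same compactly supported law $\rho$, with
density $\vartheta \mapsto \mathbb{P}(\vartheta - R\theta_1 \in Q)$. This
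density is continuous, because $R\theta_1$ also has a density. It is positive
in the interior of $Q$, because $0$ lies in the support of $\rho$.

Call a set $X' \subseteq X$ \emph{$\cU$-conull} if, for every $\Delta \in X$,
we have $\Delta_\vartheta \in X'$ for almost every $\vartheta \in M$. Countably
many translates of $Q$ cover $M$, and translating $\vartheta$ amounts to
changing $\Delta$. Therefore
\begin{equation}\label{eqconull}
    X' \text{ is $\cU$-conull} \iff
    \mathbb{P}(\Delta_\theta \in X') = 1 \text{ for every } \Delta \in X.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmmoment}]
Put $Y_j = h(\Lambda_j)^p$ and $q = s/p > 1$. Lemma~\ref{lemheight} says that
$\E[Y_{j+1}^q \mid \cF_j] \leq \frac12 Y_j^q + 1$. So the $Y_j$ are bounded in
$L^q$, and by Jensen's inequality $\E[Y_{j+1} \mid \cF_j] \leq 2^{-1/q}Y_j +
1$. Applying (F3) to $Y_{j+1} - \E[Y_{j+1} \mid \cF_j]$, we get almost surely
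\[
    \sum_{j<N} Y_{j+1} \leq 2^{-1/q}\sum_{j<N} Y_j + N + o(N).
\]
The left side is at least $\sum_{j<N} Y_j - Y_0$. Hence, for every $\Delta$,
almost surely
\begin{equation}\label{eqmoment}
    \limsup_{N \to \infty} \frac1N \sum_{j<N} h(\Lambda_j)^p
    \leq C_1 := \frac{1}{1 - 2^{-1/q}}.
\end{equation}
By \eqref{eqwalk}, $\alpha(g_t\Delta_\theta) \ll h(\Lambda_j)$ for $j\tau \leq
t \leq (j+1)\tau$. Now apply \eqref{eqconull}.
\end{proof}

\section{Proof of Theorem~\ref{thmmain}}\label{secmain}

We fix $p \in (1, 1+\gamma)$ and keep the notation of \S\ref{secmoment}. Every
$\psi \in C_c(X)$ is uniformly continuous, in the sense that $\sup_\Lambda
|\psi(g\Lambda) - \psi(\Lambda)| \to 0$ as $g \to 1$. Put
\[
    \cA\psi(\Lambda) = \int_M \psi(u(\vartheta)\Lambda) \dd\rho(\vartheta),
    \qquad
    \bar g_\ell = \bigl(\diag(e^{n\ell}1_m, e^{-m\ell}1_n)\bigr)_{v \in S}
    \in G.
\]

\begin{lemma}\label{lemlln}
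For $\psi \in C_c(X)$ and $\Delta \in X$, almost surely
\[
    \lim_{N \to \infty} \frac1N \sum_{j<N}
    \bigl(\psi(g_{j\tau}\Delta_\theta) - \cA\psi(\Lambda_j)\bigr) = 0.
\]
\end{lemma}

\begin{proof}
Let $Z_j = \psi(g_{j\tau}\Delta_\theta) = \psi(u(\theta_j)\Lambda_j)$ and
$Z_{j,i} = \E[Z_j \mid \cF_{j+i}]$, so that $Z_{j,0} = \cA\psi(\Lambda_j)$. For
fixed $i$, the variables $Z_{j,i+1} - Z_{j,i}$ $(j \geq 0)$ are bounded
martingale differences. By (F3) and telescoping, $\frac1N \sum_{j<N} (Z_{j,i} -
Z_{j,0}) \to 0$ almost surely, for every $i$.

Both $\Lambda_j$ and $\theta_j - R^i\theta_{j+i}$ are $\cF_{j+i}$-measurable,
and $R^i\theta_{j+i} \to 0$ uniformly as $i \to \infty$. By uniform continuity,
$\sup_j \|Z_j - Z_{j,i}\|_\infty \to 0$ as $i \to \infty$. The lemma follows.
\end{proof}

\begin{lemma}\label{lemmixing}
For $\psi \in C_c(X)$, the functions $\Psi_\ell = \cA(\psi \circ \bar g_\ell)$
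converge to $\int \psi \dd\mu$ uniformly on compact sets as $\ell \to \infty$.
\end{lemma}

\begin{proof}
The $\Psi_\ell$ are uniformly bounded. By (F2), Fubini's theorem and dominated
convergence, they tend to the constant $\int \psi \dd\mu$ weakly in $L^2(X,
\mu)$. Since $\mu$ has full support, the Arzel\`a--Ascoli theorem reduces the
lemma to the equicontinuity of $\{\Psi_\ell\}_{\ell \geq 0}$.

Let $\vartheta$ range over a ball containing the support of $\rho$ in its
interior. For $g = \left(\begin{smallmatrix} \mathsf A & \mathsf B \\ \mathsf C
& \mathsf D \end{smallmatrix}\right) \in G$ near $1$,
\[
    u(\vartheta)g =
    \begin{pmatrix} \mathsf A + \vartheta\mathsf C & 0 \\
    \mathsf C & \mathsf D - \mathsf C\vartheta' \end{pmatrix} u(\vartheta'),
    \qquad
    \vartheta' = (\mathsf A + \vartheta\mathsf C)^{-1}
    (\mathsf B + \vartheta\mathsf D).
\]
Let $g \to 1$. Conjugation by $\bar g_\ell$ only multiplies the lower left
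block of the triangular factor by $e^{-d\ell}$. So this conjugate tends to $1$
uniformly in $\vartheta$ and $\ell \geq 0$. Moreover $\vartheta \mapsto
\vartheta'$ tends to the identity in $C^1$, so by change of variables the image
of $\rho$ under this map tends to $\rho$ in total variation. Thus, uniformly in
$\ell \geq 0$ and $\Lambda$,
\[
    \Psi_\ell(g\Lambda)
    = \int_M \psi(\bar g_\ell u(\vartheta')\Lambda) \dd\rho(\vartheta) + o(1)
    = \Psi_\ell(\Lambda) + o(1). \qedhere
\]
\end{proof}

\begin{proposition}\label{propcc}
The set of lattices which are generic for $C_c(X)$ is $\cU$-conull.
\end{proposition}

\begin{proof}
As $C_c(X)$ is separable in the supremum norm, it suffices to treat one
$\varphi \in C_c(X)$. Put $\psi = \frac1\tau \int_0^\tau \varphi \circ g_t \dd
t \in C_c(X)$ and
\[
    \delta(\Lambda) := \limsup_{T \to \infty} \Bigl|\frac1T \int_0^T
    \varphi(g_t\Lambda) \dd t - \int \varphi \dd\mu\Bigr|
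    = \limsup_{N \to \infty} \Bigl|\frac1N \sum_{j<N} \psi(g_{j\tau}\Lambda)
    - \int \psi \dd\mu\Bigr|.
\]
Let $\varepsilon > 0$. The set $\Omega = \{h^p \leq C_1/\varepsilon\}$ is
compact by (F1). By Lemma~\ref{lemmixing} there is $\ell$ with $|\Psi_\ell -
\int \psi \dd\mu| \leq \varepsilon$ on $\Omega$. Note that $\ell$ has been
chosen before $\Delta$.

Now take any $\Delta \in X$. By \eqref{eqmoment}, almost surely the indices $j$
with $\Lambda_j \notin \Omega$ have upper density at most $\varepsilon$. Since
$\bar g_\ell$ commutes with $g_t$, Lemma~\ref{lemlln} applied to $\psi \circ
\bar g_\ell$ gives almost surely
\[
    \delta(\bar g_\ell\Delta_\theta)
    = \limsup_{N \to \infty} \Bigl|\frac1N \sum_{j<N} \Psi_\ell(\Lambda_j)
    - \int \psi \dd\mu\Bigr|
    \leq \varepsilon' := (1 + 2\|\psi\|_\infty)\varepsilon.
\]
By \eqref{eqconull}, the set $\bar g_\ell^{-1}\{\delta \leq \varepsilon'\}$ is
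$\cU$-conull. So is $\{\delta \leq \varepsilon'\}$, because $\bar
g_\ell^{-1}\Delta_\vartheta = u(e^{-d\ell}\vartheta)\bar g_\ell^{-1}\Delta$ and
$\bar g_\ell^{-1}\Delta$ is again a point of $X$. Let $\varepsilon \to 0$ along
a sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
For $\Lambda \in X$, let $\mu_T$ be the image of the uniform probability
measure on $[0,T]$ under $t \mapsto g_t\Lambda$. By Theorem~\ref{thmmoment} and
Proposition~\ref{propcc}, every $\Lambda$ in a $\cU$-conull set satisfies
\begin{equation}\label{eqgood}
    \mu_T \to \mu \text{ weakly} \qquad \text{and} \qquad
    \limsup_{T \to \infty} \int \alpha^p \dd\mu_T \leq C_0.
\end{equation}
Fix such a $\Lambda$. Testing against $\min(\alpha^p, L)$ and letting $L \to
\infty$ shows that $\int \alpha^p \dd\mu \leq C_0$.

Let $\varphi \in C_\alpha(X)$, say $|\varphi| \leq C\alpha$, and put $\varphi_L
= \max(-L, \min(\varphi, L))$. This function is bounded and $\mu$-almost
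everywhere continuous, so $\int \varphi_L \dd\mu_T \to \int \varphi_L \dd\mu$
by the portmanteau theorem. Since $|\varphi - \varphi_L| \leq
L^{1-p}C^p\alpha^p$,
\[
    \limsup_{T \to \infty} \Bigl|\int \varphi \dd\mu_T
    - \int \varphi \dd\mu\Bigr| \leq 2C_0C^pL^{1-p}.
\]
Letting $L \to \infty$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thmcount}}

This deduction is the usual one~\cite{APT16, KSW17, AG20}. Write $\widehat
f(\Lambda) = \sum_{\bm{w} \in \Lambda \smallsetminus \{0\}} f(\bm{w})$. The
mean value formula of Siegel and Weil~\cite{Wei46} states that $\int_X \widehat
f \dd\mu = \int_{K_S^d} f$ for every integrable $f$.

Let $f$ be the indicator function of the bounded set $E_1$. We check that
$\widehat f \in C_\alpha(X)$. The boundary of $E_1$ is null, because level sets
of the quasi-norms are null and $\pi_{\bm a}$, $\pi_{\bm b}$ are submersions.
By the mean value formula almost every lattice misses this boundary, and
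$\widehat f$ is continuous at every such lattice. Next, let $\mathcal B
\supseteq E_1$ be a ball about $0$, and let $W$ be the span of $\Lambda \cap
\mathcal B$. Then $W$ has a basis in $\Lambda \cap \mathcal B$, so $\Lambda
\cap W$ has a fundamental domain inside $kd\mathcal B$. Its translates by the
points of $\Lambda \cap \mathcal B$ are disjoint and lie in $W \cap
(kd+1)\mathcal B$. Hence $\widehat f(\Lambda) \ll \cov_\Lambda(W)^{-1} \leq
\alpha(\Lambda)$.

Consequently every $\Lambda$ satisfying \eqref{eqgood} also satisfies
\begin{equation}\label{eqsiegel}
    \lim_{T \to \infty} \frac1T \int_0^T \widehat f(g_t\Lambda) \dd t = |E_1|.
\end{equation}
The map $g_t$ preserves volume, the product $\|\bm{x}\|_{\bm a}\|\bm{y}\|_{\bm
b}$ and both projections, and it subtracts $t$ from $\log\|\bm{y}\|_{\bm b}$.
So $g_{-t}E_T = E_{t+T} \smallsetminus E_t$ for $t > 0$. It follows that
$|E_T|$ is additive and increasing in $T$, whence $|E_T| = T|E_1|$. It also
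follows that $\widehat f(g_t\Lambda) = N(t+1) - N(t)$, where $N(t) = \#(\Lambda
\cap E_t)$. As $N$ is nondecreasing,
\[
    N(T) - N(1) \leq \int_0^T \widehat f(g_t\Lambda) \dd t \leq N(T+1).
\]
With \eqref{eqsiegel}, this gives $N(T) \sim |E_T|$ on a $\cU$-conull set. Such
a set has full $\mu$-measure, by Fubini's theorem and the $\cU$-invariance of
$\mu$. \qed

\subsection{Remark}\label{ssecremark}

Theorem~\ref{thmcount} holds under \eqref{eqweights} alone, even when $g_t
\notin G$. To see this, write $g_t = z_tg_t'$, where $\{g_t'\} \subseteq G$ and
$\{z_t\}$ is a one-parameter group of positive scalars in $Z = \{z \in K_S :
\prod_v |z_v|^{k_v} = 1\}$. These scalars commute with $G$, and they preserve
each subspace of rank $r$ together with its volume. Lemma~\ref{lemlinear},
whose proof used only \eqref{eqweights} and positivity of the weights,
therefore holds for $g_t'$. The contraction $R$ is unchanged. So
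\S\S\ref{secmoment}--\ref{secmain} apply to $g_t'$, and \eqref{eqgood} holds
for this flow on a $\cU$-conull set. Fix $\Lambda$ in that set.

By Dirichlet's unit theorem, the closure $\mathbb T$ of $\{z_t\}$ in
$Z/\cO^\times$ is a compact group. Any limit of the empirical measures of
$(g_t'\Lambda, z_t)$ is an invariant probability measure on $X \times \mathbb
T$ with first marginal $\mu$. Under this measure, the conditional expectation
on $X$ of a nontrivial character of $\mathbb T$ is an eigenfunction of $g_t'$
with nonzero frequency, so it vanishes by (F2). Thus $(g_t'\Lambda, z_t)$
equidistributes for the product of $\mu$ and Haar measure.

Units preserve every lattice in $X$, so $(\Lambda', z) \mapsto \widehat
f(z\Lambda')$ is a function on $X \times \mathbb T$. For fixed $z$ it is the
Siegel transform of $f(z\,\cdot)$, and $z$ may be taken in a compact subset of
$Z$. As above, this function is $\ll \alpha(\Lambda')$, is almost everywhere
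continuous, and has integral $|E_1|$. The truncation at the end of
\S\ref{secmain} now gives \eqref{eqsiegel}, and the rest of the proof is the
same.

\end{document}
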